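\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\interior}{\mathrm{int}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}

\title[The TOG-Principle by the path method]{The Transport Oka-Grauert Principle\\ by the path method}
\author{Claude}
\date{Autonomous unpublished manuscript}

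\begin{document}

\begin{abstract}
This article gives a short proof of the transport Oka-Grauert principle of
Bohr and Paternain: on a simple surface every matrix attenuation without
Fourier modes below $-1$ has a smooth holomorphic integrating factor, and
every holomorphic vector bundle on the twistor space is trivial.

The integrating factor is obtained by solving a linear ordinary differential
equation, so that neither the Nash-Moser theorem nor tame estimates are
needed. The underlying linear transport problem is reduced to the case of a
unitary connection by doubling the rank, and is then solved without assuming
any result on X-ray transforms.
\end{abstract}

\maketitle

\section{Introduction}

Many geometric inverse problems in two dimensions are solved by removing the
attenuation from a transport equation with a gauge that is holomorphic in the
velocity variable. Bohr and Paternain \cite{BP23} proved that on simple
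surfaces such gauges exist for systems of any size, and used this to describe
the range of the non-Abelian X-ray transform. Their argument combines the
inverse function theorem of Nash and Moser with a substantial part of the
theory of attenuated X-ray transforms. The aim of this paper is to prove the
same theorem by more modest means.

The setting is as follows. Let $(M,g)$ be a compact oriented Riemannian surface
that is \emph{simple}: its boundary is strictly convex, every geodesic leaves
$M$ in finite time, and there are no conjugate points. Write $X$ for the
geodesic vector field on the unit tangent bundle $SM$. For an attenuation
$\A\in C^\infty(SM,\C^{n\times n})$ we study the equation
\begin{equation}\label{te}
(X+\A)F=0\quad\text{on } SM.
\end{equation}

\subsection{Holomorphic integrating factors}
Expand functions on $SM$ into Fourier modes along the fibres, $u=\sum_k u_k$,
and call $u$ \emph{fibrewise holomorphic} if it has no negative modes. In the
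notation of \cite{BP23}, put
\begin{align*}
\G&=\{F\in C^\infty(SM,GL(n,\C)): F,\,F^{-1}\text{ fibrewise holomorphic}\},\\
\mho&=\{\A\in C^\infty(SM,\C^{n\times n}):\A_k=0\text{ for }k<-1\}.
\end{align*}
A solution $F\in\G$ of \eqref{te} is called a \emph{holomorphic integrating
factor}. One can exist only if $\A\in\mho$.

\begin{theorem}[Bohr, Paternain]\label{mainhif}
Let $(M,g)$ be a simple surface. Then for every $\A\in\mho$ there is an
$F\in\G$ with $(X+\A)F=0$.
\end{theorem}

For $n=1$ this goes back to Salo and Uhlmann \cite{SU11}, see also
\cite[\S4]{PSU12}. For systems on the Euclidean plane, versions with less
regularity are due to Novikov \cite{Nov02} and to Eskin and Ralston
\cite{ER04}. The only earlier proof of the full statement that we know of is
that of \cite{BP23}, where the orbits of $\G$ in $\mho$ are shown to be open by
means of the Nash-Moser theorem \cite{Ham82}. This requires a tame right inverse
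for the linearised action. It is assembled there from three solution
operators, using the injectivity theorem for connections with Higgs fields
\cite{PSU12}, the microlocal analysis in \cite{AA15} and the Oka-Grauert
principle on the disk.

The proof below rests on two observations. The first is that no inverse
function theorem is needed. Join $0$ to $\A$ by the path $t\A$ and look for
integrating factors $F(t)$. The logarithmic derivative $H=\dot FF^{-1}$ should
solve
\[
XH+t[\A,H]=-\A .
\]
This is the linearised equation of \cite{BP23}, and it does not involve $F$. We
may therefore solve it first, for all $t\in[0,1]$, and then integrate
$\dot F=HF$ at each point of $SM$. The latter equation is linear, so its
solution exists up to $t=1$ and stays in $\G$. Nothing is iterated, and it is
irrelevant how many derivatives are lost in finding $H$. This is an instance
of Moser's path method \cite{Mos65}.

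The second observation is that a connection with a Higgs field can be traded
for a pure connection of twice the rank, see \eqref{double}. For a unitary
connection, the linear problem comes down to one elliptic operator with scalar
principal symbol and one energy identity. In particular, the analysis of Higgs
fields in \cite[\S7]{PSU12} is avoided.

We have not found either observation used for this problem in the literature.
The remaining ideas are borrowed. They are the reduction to skew-Hermitian
attenuations of Paternain and Salo \cite{PaSa20}, the use of normal operators
to produce solutions of transport equations due to Pestov and Uhlmann
\cite{PU05}, and the curvature twist of Paternain, Salo and Uhlmann
\cite{PSU12}. We prove what we need of each. The results that we quote are the
factorisation theorem for loop groups, the basic geometry of simple surfaces
listed in \S\ref{prelim}, and textbook facts on stationary phase and elliptic
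operators.

\subsection{Twistor correspondence}
The twistor space $Z$ of $(M,g)$ is the unit disk bundle of $M$, equipped with
a complex structure that degenerates along $SM$. Let $\M_n(Z)$ be the set of
isomorphism classes of holomorphic vector bundles of rank $n$ on $Z$, smooth up
to the boundary. The definitions, taken from \cite{BP23}, are recalled in
\S\ref{twistor}.

\begin{theorem}[Transport Oka-Grauert principle \cite{BP23}]\label{maintog}
If $Z$ is the twistor space of a simple surface, then $\M_n(Z)=0$ for every
$n\ge1$.
\end{theorem}

To pass from Theorem \ref{mainhif} to Theorem \ref{maintog} one has to
trivialise a bundle along the fibres of $Z\to M$. The path method accomplishes
this as well.

\section{Preliminaries}\label{prelim}

The material in this section is standard and can be found in \cite{PSU23}; see
in particular Chapter 3 there. Let $\nu$ be the inward unit normal of
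$\partial M$, let $\partial_\pm SM$ be the part of $\partial SM$ where
$\pm g(\nu,v)\ge0$, and put $\partial_0SM=\partial_+SM\cap\partial_-SM$. We
write $\varphi_s$ for the geodesic flow, $\tau$ for the exit time and $K$ for
the Gaussian curvature. Every simple surface has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $M$ lies in the interior of another simple surface $M_1$, which
is a disk with global isothermal coordinates $z=x_1+ix_2$, so that
$g=e^{2\lambda}|\d z|^2$.
\item\label{S2} $\tau$ is continuous on $SM$, vanishes on $\partial_-SM$ and is
smooth off $\partial_0SM$.
\item\label{S3} (Santal\'o's formula) There is a smooth measure $\d m$ on
$\partial_+SM$, with positive density off $\partial_0SM$, such that
$\int_{SM}f=\int_{\partial_+SM}\int_0^\tau f\circ\varphi_s\,\d s\,\d m$.
\item\label{S4} (Index form) Along each geodesic,
$\int_0^\tau(|y'|^2-K|y|^2)\,\d s\ge0$ for all smooth $y:[0,\tau]\to\C^n$ that
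vanish at both ends.
\end{enumerate}

Let $\theta$ be the angle between $v$ and $\partial_{x_1}$, and put
$V=\partial_\theta$ and $X_\perp=[X,V]$. Then $[V,X_\perp]=X$ and
$[X,X_\perp]=-KV$. These vector fields preserve the Liouville measure, which
defines the $L^2$ product $(\cdot,\cdot)$ on $SM$. We take this product to be
linear in the first slot. Further,
\begin{equation}\label{eta}
X=\eta_++\eta_-,\qquad
\eta_+=e^{-\lambda}e^{i\theta}\big(\partial_z+i(\partial_z\lambda)\partial_\theta\big),
\qquad \eta_-=\overline{\eta_+}.
\end{equation}
Let $\Omega_k$ be the space of smooth vector or matrix valued functions of the
form $u(x)e^{ik\theta}$, so that $\eta_\pm:\Omega_k\to\Omega_{k\pm1}$. A
function is \emph{even} (\emph{odd}) if only even (odd) modes occur in it. The
modes of a smooth function decay rapidly with all derivatives, so discarding
some of them preserves smoothness, also in any parameters. A \emph{smooth
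family} is always jointly smooth in the parameter and the point.

We identify $1$-forms on $M$ with elements of $\Omega_{-1}\oplus\Omega_1$. By
\eqref{eta}, $X\theta$ is a real $1$-form. A \emph{unitary connection} is a
$1$-form $A$ with skew-Hermitian values. In this case $D=X+A$ is formally
skew-adjoint and
\[
D=\mu_++\mu_-,\qquad \mu_\pm=\eta_\pm+A_{\pm1}:\Omega_k\to\Omega_{k\pm1},
\qquad \mu_+^*=-\mu_- .
\]

Suppose that $\A$ and $f$ are smooth and compactly supported in
$SM_1^\interior$. Solving an ODE along each geodesic, we obtain
$R:SM_1\to GL(n,\C)$ with
\begin{equation}\label{defR}
(X+\A)R=0,\qquad R|_{\partial_-SM_1}=\Id,
\end{equation}
and $R$ is unitary if $\A$ is skew-Hermitian. With $\tau$ the exit time of
$M_1$, put
\begin{equation}\label{defGJ}
Gf=-R\int_0^{\tau(x,v)}(R^{-1}f)\circ\varphi_s\,\d s,\qquad
Jf=R\int_{-\tau(x,-v)}^{\tau(x,v)}(R^{-1}f)\circ\varphi_s\,\d s .
\end{equation}
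Then $(X+\A)Gf=f$, $Gf|_{\partial_-SM_1}=0$ and $(X+\A)Jf=0$. By \ref{S2}, the
functions $R$, $Gf$ and $Jf$ are constant near $\partial_0SM_1$ and hence
smooth on $SM_1$. They depend smoothly on parameters, as long as the supports
of $\A$ and $f$ stay in a fixed compact subset of $SM_1^\interior$.

\subsection{A factorisation theorem}
Let $LGL_n(\C)$ be the group of smooth loops in $GL(n,\C)$. Let $\Omega U_n$ be
the subgroup of unitary loops based at $\Id$, and $L^+GL_n(\C)$ the subgroup of
boundary values of holomorphic maps from the unit disk to $GL(n,\C)$. By
\cite[Theorem 8.1.1]{PS86}, multiplication
$\Omega U_n\times L^+GL_n(\C)\to LGL_n(\C)$ is a diffeomorphism. Applied to the
transposed loops $R(x,\cdot)^T$, this gives the following statement (cf.\
\cite[Theorem 4.2]{PaSa20}).

\begin{theorem}\label{fac}
Every $R\in C^\infty(SM,GL(n,\C))$ is a product $R=FU$ with $F\in\G$ and
$U\in C^\infty(SM,U(n))$.\qed
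\end{theorem}

\section{Matrix holomorphic integrating factors}\label{hif}

In this section we prove Theorem \ref{mainhif}. The nonlinear part of the
argument is contained in the next lemma.

\begin{lemma}[Path method]\label{path}
Let $Y$ be a complex vector field on a compact manifold $W$, possibly with
corners, and let $a\in C^\infty(W,\C^{n\times n})$. Suppose that $H(t)$,
$0\le t\le1$, is a smooth family of matrix functions on $W$ with
\begin{equation}\label{homological}
YH+t[a,H]=-a .
\end{equation}
Define $F(t)$ by $\dot F=HF$ and $F(0)=\Id$. Then $F(1)$ is smooth and
invertible, and $(Y+a)F(1)=0$. If $W=SM$ and every $H(t)$ is fibrewise
holomorphic, then $F(1)\in\G$.
\end{lemma}

\begin{proof}
At each point of $W$ we are solving a linear ODE. Hence $F$ exists on $[0,1]$,
is invertible and is smooth on $[0,1]\times W$. The error $E=(Y+ta)F$ vanishes
at $t=0$ and satisfies
\[
\dot E=aF+(Y+ta)(HF)=\big(a+YH+t[a,H]\big)F+HE=HE .
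\]
Thus $E\equiv0$. For the last claim, note that the continuous fibrewise
holomorphic matrix functions form a Banach algebra in the supremum norm. The
Picard iterates for $\dot F=HF$ and for $\partial_t(F^{-1})=-F^{-1}H$ lie in
this algebra and converge uniformly.
\end{proof}

The linear part is the following proposition, whose proof is given afterwards.

\begin{proposition}\label{linear}
Let $(M,g)$ be a simple surface, $A(t)$, $0\le t\le1$, a smooth family of
unitary connections of any rank, and $f$ a vector valued $1$-form. Then there
is a smooth family of even, fibrewise holomorphic functions $u(t)$ with
$(X+A(t))u(t)=f$ on $SM$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainhif}]
We first make the attenuation skew-Hermitian, as in \cite[Lemma 5.2]{PaSa20}.
Extend $\A$ with compact support in $SM_1^\interior$, take $R$ from
\eqref{defR} and factor $R|_{SM}=F'U$ by Theorem \ref{fac}. Put
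\[
\B=(F')^{-1}(XF'+\A F'),\quad\text{so that}\quad (X+\A)\circ F'=F'\circ(X+\B).
\]
As $X$ lowers the degree by at most one, $\B\in\mho$. Moreover $(X+\B)U=0$, so
$\B=-(XU)U^{-1}$ is skew-Hermitian. Hence $\B_k=-(\B_{-k})^*=0$ for $k>1$. If
$F''$ is a holomorphic integrating factor for $\B$, then $F'F''$ is one for
$\A$. We may thus assume that $\A=A+\Phi$, where $A$ is a unitary connection
and $\Phi\in\Omega_0$ is skew-Hermitian.

The operators $B=t\ad A$ and $\Psi=t\ad\Phi$ are skew-Hermitian on
$\C^{n\times n}$ with its trace inner product. Equation \eqref{homological},
with $Y=X$ and $a=\A$, reads $(X+B+\Psi)H=-\A$. To remove $\Psi$, define
\begin{equation}\label{double}
\widetilde B=\begin{pmatrix}B&e^{i\theta}\Psi\\
e^{-i\theta}\Psi&B+iX\theta\end{pmatrix},
\qquad \pi(u',u'')=u'+e^{i\theta}u''.
\end{equation}
The matrix $\widetilde B$ is skew-Hermitian and has modes $\pm1$ only. It is
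therefore a smooth family of unitary connections of rank $2n^2$. Multiplying
out gives
\[
\pi\circ(X+\widetilde B)=(X+B+\Psi)\circ\pi .
\]
Also $-\A=\pi f$ for the $1$-form $f=-(A,e^{-i\theta}\Phi)$. Proposition
\ref{linear} yields a smooth family of fibrewise holomorphic solutions of
$(X+\widetilde B)u=f$. Then $H=\pi u$ is fibrewise holomorphic and solves
\eqref{homological}, and Lemma \ref{path} completes the proof.
\end{proof}

Proposition \ref{linear} follows from two lemmas. The first reduces it to a
uniqueness property, and the second is used to verify that property.

\begin{definition}
A unitary connection $A$ on a simple surface $M$ is \emph{injective} if $u=0$
is the only smooth function on $SM$ with $u|_{\partial SM}=0$ and
$(X+A)u\in\Omega_0$.
\end{definition}

The next lemma follows the strategy of \cite{PU05}, which was carried out for
connections in \cite{PSU15}. We sandwich the normal operator between $\mu_-$
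and $\mu_+$, so that only one operator has to be inverted.

\begin{lemma}\label{solve}
Let $M\subset M_1^\interior$ be as in \ref{S1}. Suppose that $A(t)$ is a smooth
family of injective unitary connections on $M_1$, supported in a fixed compact
subset of $M_1^\interior$. Then the conclusion of Proposition \ref{linear}
holds for $A(t)|_M$.
\end{lemma}

\begin{proof}
We drop $t$ from the notation, put $D=X+A$ and extend $f$ with compact support
in $M_1^\interior$. With $J$ as in \eqref{defGJ}, define, on functions with
compact support in $M_1^\interior$,
\[
Nh=(Jh)_0\quad(h\in\Omega_0),\qquad\quad Tb=-\mu_-N\mu_+b\quad(b\in\Omega_{-1}).
\]
Writing $b=\beta(x)e^{-i\theta}$, we regard both as operators on
$M_1^\interior\subset\R^2$.

\smallskip
\emph{Ellipticity.} Let $\gamma_{x,\theta}$ be the geodesic with initial data
$(x,\theta)$ and let $\chi\in C_c^\infty(M_1^\interior)$. By Fourier inversion,
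$\chi N\chi$ is the operator with full symbol
\[
\frac1{2\pi}\int_0^{2\pi}\!\!\int
e^{i\xi\cdot(\gamma_{x,\theta}(s)-x)}\,
\chi(x)\,R(x,\theta)R(\varphi_s(x,\theta))^{-1}\,\chi(\gamma_{x,\theta}(s))
\,\d s\,\d\theta .
\]
The amplitude is smooth and compactly supported. We determine the critical
points of the phase in $(s,\theta)$ for $\xi\ne0$. If $s\neq0$, then
$\partial_s\gamma$ and $\partial_\theta\gamma$ are linearly independent,
because there are no conjugate points, and so the phase is not critical. Near
$s=0$ the phase equals $s\,\xi(v)+O(s^2)$, where $v$ is the unit vector with
angle $\theta$. It thus has exactly two critical points, given by $s=0$ and
$\xi(v)=0$. At both of them the critical value is $0$, the amplitude is
$\chi(x)^2\Id$, and the Hessian has the form
\[
\begin{pmatrix}*&\pm|\xi|_g\\ \pm|\xi|_g&0\end{pmatrix},
\]
with determinant $-|\xi|_g^2$ and signature $0$. By stationary phase with
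parameters \cite[\S7.7]{Hor}, the integral is a classical symbol, smooth in
$t$, with leading term $2\chi^2|\xi|_g^{-1}\Id$. By \eqref{eta},
\begin{equation}\label{muplus}
\mu_+(\beta e^{-i\theta})=e^{-\lambda}(\partial_z\beta+a\beta)
\end{equation}
for a smooth matrix function $a$. Hence $T=\mu_+^*N\mu_+$ is a smooth family of
classical pseudodifferential operators of order $1$, with principal symbol
$\frac12|\xi|_g\Id$.

\smallskip
\emph{Positivity.} Let $h=\mu_+b$. Since $R$ is unitary, \ref{S3} gives
\[
(Tb,b)=(Jh,h)
=\int_{\partial_+SM_1}\Big|\int_0^\tau(R^{-1}h)\circ\varphi_s\,\d s\Big|^2\d m
=\int_{\partial_+SM_1}|Gh|^2\,\d m\ \ge0 .
\]
If this is zero, then $Gh$ vanishes on all of $\partial SM_1$, while
$DGh=h\in\Omega_0$. As $A$ is injective, $Gh=0$ and so $\mu_+b=0$. By
\eqref{muplus} and Lemma \ref{carleman}, $b=0$.

\smallskip
\emph{Solution.} By Lemma \ref{elliptic} there is now a smooth family
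$b\in\Omega_{-1}$, supported in a fixed compact subset of $M_1^\interior$, with
$Tb=\mu_-(Gf)_0-f_{-1}$ over $M$. The function $w=Gf+J\mu_+b$ satisfies
\[
Dw=f\qquad\text{and}\qquad\mu_-w_0=\mu_-(Gf)_0-Tb=f_{-1}\qquad\text{on }SM.
\]
Put $u=w_0+w_2+w_4+\dots$. The mode $(Du)_k$ equals $(Dw)_k=f_k$ for odd
$k\ge1$, equals $\mu_-w_0=f_{-1}$ for $k=-1$, and vanishes otherwise. Thus
$Du=f$.
\end{proof}

The second lemma comes from the Pestov identity with a connection
\cite[\S6]{PSU12}. Let $E_A=\star(\d A+A\wedge A)\in\Omega_0$ be the curvature
of $A$, and note that $iE_A$ is Hermitian.

\begin{lemma}\label{pestov}
Let $A$ be a unitary connection on a simple surface. Suppose that $u$ is
smooth, $u|_{\partial SM}=0$ and $(X+A)u\in\Omega_0$. If
$\sum_k k\,(iE_Au_k,u_k)\ge0$, then $u=0$.
\end{lemma}

\begin{proof}
Put $D=X+A$ and $D_\perp=[D,V]=X_\perp-(VA)$. The structure equations and
$V^2A=-A$ give
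\[
[V,D_\perp]=D,\qquad [D,D_\perp]=-KV-E_A .
\]
Here we used the identity $X(VA)+X_\perp A+[A,VA]=E_A$, which is checked in
normal coordinates at a point. Consequently
\[
DV^2D-VD^2V=D_\perp VD-VDD_\perp=-D^2-V[D,D_\perp]=-D^2+V(KV+E_A).
\]
Apply this to $u$ and pair with $u$. No boundary terms arise, since $u$ and
$Vu$ vanish on $\partial SM$, and we obtain
\[
\|VDu\|^2=\big(\|DVu\|^2-(KVu,Vu)\big)+\|Du\|^2+\sum_k k\,(iE_Au_k,u_k).
\]
The left hand side is zero. The bracket is nonnegative, by \ref{S3} and by
\ref{S4} applied to $Vu$ in a parallel unitary frame along each geodesic. Hence
$Du=0$, and as $u$ vanishes on the boundary, $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
By Lemma \ref{pestov}, the zero connection is injective on every simple
surface. By Lemma \ref{solve}, the proposition therefore holds for $A=0$ on
every simple surface.

We use this case to show that \emph{every} unitary connection $A$ on a simple
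surface is injective. The argument is that of \cite[\S6]{PSU12}. Suppose that
$u|_{\partial SM}=0$ and $(X+A)u=h\in\Omega_0$. The even part of $u$ solves the
homogeneous equation and vanishes on the boundary, so $u$ is odd. Choose a real
$1$-form $\sigma$ with $\star\d\sigma=1$. By the case $A=0$ there is an even,
fibrewise holomorphic scalar function $w$ with $Xw=-i\sigma$. Take $\kappa>0$
so large that the unitary connection $A'=A+i\kappa\sigma$ satisfies
\[
iE_{A'}=iE_A-\kappa\le0 .
\]
The function $u'=e^{\kappa w}u$ is odd, and $(X+A')u'=e^{\kappa w}h$ has no
negative modes. Hence $q=u'_{-1}+u'_{-3}+\dots$ satisfies $(X+A')q\in\Omega_0$
and $q|_{\partial SM}=0$. Since $q$ has only negative modes, every term
$k\,(iE_{A'}q_k,q_k)$ is nonnegative, and Lemma \ref{pestov} gives $q=0$. Thus
$u'$ is fibrewise holomorphic, and so is $u=e^{-\kappa w}u'$. The same argument
applies to $\bar u$ and the unitary connection $\bar A$. It follows that
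$u\in\Omega_0$, and being odd, $u=0$.

Finally, extend the given family $A(t)$ to a smooth family of unitary
connections on $M_1$, supported in a fixed compact subset of the interior.
These are all injective, so Lemma \ref{solve} applies.
\end{proof}

The argument also yields the variant for odd attenuations in \cite[\S3]{BP23}.

\begin{proposition}
On a simple surface, every odd $\A\in\mho$ has an even holomorphic integrating
factor.
\end{proposition}

\begin{proof}
Let $R$ be a smooth invertible solution of \eqref{te}. As $\A$ is odd,
$R'(x,v)=R(x,-v)$ is another one. Then $P=RR^*+R'(R')^*$ is even and positive
definite, and $XP+\A P+P\A^*=0$. Apply Theorem \ref{fac} to $P^{1/2}$, viewed
as a family of loops in the angle $2\theta$. This gives $P=F'(F')^*$ with
$F'\in\G$ even. The attenuation $\B=(F')^{-1}(XF'+\A F')\in\mho$ is odd, and
the equation for $P$ says that $\B+\B^*=0$. So $\B$ is a unitary connection,
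and Proposition \ref{linear} applies directly to $t\ad\B$ and $f=-\B$. The
resulting family $H$ is even, hence so is the integrating factor $F''$ for $\B$
given by Lemma \ref{path}. Take $F=F'F''$.
\end{proof}

\section{Twistor correspondence}\label{twistor}

\subsection{Holomorphic vector bundles on $Z$}
We recall the definitions of \cite[\S4]{BP23}. Let $\DD\subset\C$ be the closed
unit disk. The space $Z$ is the quotient of $SM\times\DD$ by the circle action
$(x,\theta,\omega)\mapsto(x,\theta+s,e^{-is}\omega)$. A smooth function $h$ on
$SM\times\DD$ has \emph{weight} $k$ if
\[
h(x,\theta+s,e^{-is}\omega)=e^{iks}h(x,\theta,\omega),
\]
so that functions on $Z$ are those of weight $0$. The Cauchy-Riemann operators
of $Z$ are the commuting vector fields
\[
\Xi=\omega^2\eta_++\eta_-\qquad\text{and}\qquad\partial_{\bar\omega},
\]
both of which lower the weight by one. A \emph{holomorphic vector bundle} of
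rank $n$ is given by a pair $(a_1,a_2)$ of $\C^{n\times n}$-valued functions of
weight $-1$ with
\begin{equation}\label{integrable}
[\,\Xi+a_1,\ \partial_{\bar\omega}+a_2\,]=0 .
\end{equation}
Two pairs are equivalent if the operators in \eqref{integrable} are
simultaneously conjugate under a $GL(n,\C)$-valued function of weight $0$. The
set of equivalence classes is $\M_n(Z)$, and $\M_n(Z)=0$ means that every pair
is equivalent to $(0,0)$.

\subsection{Transport Oka-Grauert principle}
The deduction of Theorem \ref{maintog} follows \cite{BP23}, except that we
obtain the classical Oka-Grauert principle on the fibres from Lemma \ref{path}.

\begin{proof}[Proof of Theorem \ref{maintog}]
We first remove $a_2$. Having weight $-1$, it is of the form
$a_2=e^{-i\theta}b(x,\zeta)$, where $\zeta=e^{i\theta}\omega$. Extend $b$
smoothly to $M\times\C$ and consider the operators
\[
L=\partial_{\bar\zeta}+t\ad b(x,\cdot)\quad\text{on }\{|\zeta|<2\},
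\qquad(t,x)\in[0,1]\times M .
\]
By Lemma \ref{carleman}, $L^*$ is injective on compactly supported functions.
Thus Lemma \ref{elliptic} applies to $LL^*$ and gives a smooth family $c$ with
$LL^*c=-b$ on $\DD$. Lemma \ref{path}, with $Y=\partial_{\bar\zeta}$ and
$H=L^*c$, now provides $\psi\in C^\infty(M\times\DD,GL(n,\C))$ with
$(\partial_{\bar\zeta}+b)\psi=0$. After conjugating by
$\psi(x,e^{i\theta}\omega)$, we may assume that $a_2=0$.

By \eqref{integrable}, $a_1$ is then holomorphic in $\omega$. Put
$\A=a_1|_{\omega=1}$. For $|\omega|=1$ the weight condition reads
$a_1=\sum_k\omega^{k+1}\A_k$. Hence $\A\in\mho$, and this expansion holds on
all of $\DD$. Let $F\in\G$ be an integrating factor for $\A$, as given by
Theorem \ref{mainhif}, and put
\[
\phi=\sum_{k\ge0}\omega^kF_k .
\]
This is a smooth function of weight $0$. It is invertible, its inverse being
$\sum_{k\ge0}\omega^k(F^{-1})_k$. Finally $\partial_{\bar\omega}\phi=0$ and
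\[
(\Xi+a_1)\phi=\sum_{k\ge-1}\omega^{k+1}\big((X+\A)F\big)_k=0 ,
\]
so conjugation by $\phi$ takes $(a_1,0)$ to $(0,0)$.
\end{proof}

\section{Appendix}

We include proofs of the two standard facts from elliptic theory that were used
above.

\subsection{Families of positive elliptic operators}
Let $O\subset\R^2$ be a bounded open set with a smooth positive density, which
defines the $L^2$ product. Let $\mathcal P$ be a compact manifold, possibly
with corners.

\begin{lemma}\label{elliptic}
Let $T(p)$, $p\in\mathcal P$, be a smooth family of classical
pseudodifferential operators of order $m>0$ on $O$, with positive definite
principal symbols. Suppose that $(T(p)b,b)>0$ for all nonzero
$b\in C_c^\infty(O,\C^n)$. Then for every compact set $C\subset O$ and every
smooth family $h(p)\in C^\infty(O,\C^n)$ there is a smooth family $b(p)$,
supported in a fixed compact subset of $O$, with $T(p)b(p)=h(p)$ on $C$.
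\end{lemma}

\begin{proof}
Multiplying $T$ and $h$ by the density, we may work with Lebesgue measure.
Regard $O$ as a subset of a flat torus and let $\Lambda=(1-\Delta)^{1/2}$
there. Choose $\chi\in C_c^\infty(O,\R)$ with $\chi=1$ on $C$ and put
\[
Q(p)=\chi T(p)\chi+(1-\chi)\Lambda^m(1-\chi).
\]
The principal symbol of $Q(p)$ is positive definite. Moreover $(Q(p)b,b)>0$ for
every smooth $b\neq0$, as $\chi b$ and $(1-\chi)b$ cannot both vanish. Thus
$Q(p)$ is elliptic, formally self-adjoint and injective, and hence an
isomorphism $H^{s+m}\to H^s$ for every $s$. It depends smoothly on $p$ in the
operator norm, and therefore so does its inverse. Take
$b(p)=\chi Q(p)^{-1}(\chi h(p))$, which is smooth in $p$ with values in every
Sobolev space.
\end{proof}

\subsection{Uniqueness for Cauchy-Riemann systems}
The last lemma is Carleman's weighted estimate in its simplest form.

\begin{lemma}\label{carleman}
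Let $O\subset\C$ be open and $a\in C^\infty(O,\C^{n\times n})$. If
$\beta\in C_c^\infty(O,\C^n)$ satisfies $\partial_z\beta+a\beta=0$, then
$\beta=0$.
\end{lemma}

\begin{proof}
For $s>0$ put $c=e^{s|z|^2}\beta$ and $L=\partial_z-s\bar z$. Then $Lc=-ac$ and
$L^*L-LL^*=2s$. Hence $2s\|c\|^2\le\|Lc\|^2\le C\|c\|^2$, with $C$ independent
of $s$. For large $s$ this forces $c=0$.
\end{proof}

\end{document}
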